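\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{A sharp bound for theta characteristics via a surface of roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the sum of $h^0(L)^2$ over the theta characteristics $L$ of a smooth complex curve of genus $g\geq 2$ is at most $2^{2g-3}(g+1)$, with equality exactly for hyperelliptic curves.
The proof pulls the theta divisor back to a surface of square roots, removes the components forced by the jumps of $h^0$, and intersects the remainder with a nef class.
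For the unweighted count, we show that hyperelliptic curves have the most effective theta characteristics when $g\leq 8$.
In every genus, we use Prym varieties to raise the lower bound for the number of ineffective theta characteristics from $3^g$ to $\sqrt{2/3}\cdot 12^{g/2}$.
\end{abstract}

\maketitle

{
\setcounter{tocdepth}{2}
\tableofcontents
}

\section{Introduction}

Let $C$ be a smooth connected projective curve of genus $g\geq 2$ over $\C$.
A {\em theta characteristic} on $C$ is a line bundle $L$ with $L^{\otimes 2}\cong K_C$.
It is called {\em even} or {\em odd} according to the parity of $h^0(L)$, and {\em effective} if $h^0(L)>0$.
The set $\Th(C)$ of theta characteristics has $2^{g-1}(2^g+1)$ even and $2^{g-1}(2^g-1)$ odd elements \cite{Mum71}.
The dimensions $h^0(L)$ depend on the curve, and so does
$$n(C):=\#\{L\in\Th(C)\mid h^0(L)=0\}\,.$$
For a hyperelliptic curve, $n(C)=\binom{2g+1}{g}$.
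Clifford's theorem bounds each $h^0(L)$ by $(g+1)/2$, and only hyperelliptic curves can reach this bound.
The problem considered here is whether hyperelliptic curves are also extremal when all theta characteristics are counted together.

The analogous problem for principally polarized abelian varieties concerns the two-torsion points on a theta divisor.
After the bounds of Marcucci--Pirola \cite{MP} and Auffarth--Pirola--Salvati Manni \cite{APS}, it was solved by Pareschi and Salvati Manni \cite{PS}; points of higher order were treated by Pareschi \cite{Par}.
For curves, the result of \cite{PS} reads $n(C)\geq 3^g$.
The extremal abelian varieties are products of elliptic curves, so these theorems leave the problem for Jacobians open.\\

\paragraph*{\bf Main result}
We solve the problem in all genera when $L$ is counted with the weight $h^0(L)^2$.

\begin{theorem}
\label{main-theorem}
Every curve $C$ of genus $g\geq 2$ satisfies
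\begin{equation}
\label{main-inequality}
\sum_{L\in\Th(C)}h^0(L)^2\leq 2^{2g-3}(g+1)\,,
\end{equation}
and equality holds if and only if $C$ is hyperelliptic.
If $C$ is not hyperelliptic and $g\geq 4$, the sum is at most $2^{2g-3}g$.
\end{theorem}

In particular, the proportion of theta characteristics with $h^0(L)\geq k$ is at most $(g+1)/(8k^2)$.
Thus on any curve, a typical theta characteristic has $O(\sqrt g)$ independent sections.
The inequality is a special case of one for the $r$-th roots of an arbitrary line bundle of degree $r(g-1)$, see Corollary \ref{cor-roots}.

For the unweighted count we obtain the following.

\begin{theorem}
\label{unweighted-theorem}
Let $C$ be a curve of genus $g\geq 2$.
\begin{enumerate}
\item If $g\leq 8$, then $n(C)\geq\binom{2g+1}{g}$, and equality holds if and only if $C$ is hyperelliptic.
\item For every $g$, we have
\begin{equation}
\label{prym-inequality}
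n(C)\big(n(C)-1\big)\geq 2\cdot 3^{g-1}(4^g-1)
\quad\text{and}\quad
n(C)\geq \sqrt{2/3}\cdot 12^{g/2}\,.
\end{equation}
\end{enumerate}
\end{theorem}

This falls short of a full solution of the unweighted problem: we do not prove $n(C)\geq\binom{2g+1}{g}$ for $g\geq 9$.
Part (2) raises the exponential rate of the lower bound from $3$ to $\sqrt{12}\approx 3.46$, whereas the rate for hyperelliptic curves is $4$.

Several ingredients are known.
The vanishing order in Lemma \ref{lemma-vanishing} goes back to Fay \cite{Fay} and to the expansion of tau functions in \cite{SW}; we include a short proof.
The divisor classes on $C\times C$ that we use are standard, see \cite{Kou}, and the difference map from $C\times C$ was used by Lazarsfeld \cite{Laz} to bound Seshadri constants of Jacobians.
Part (2) of Theorem \ref{unweighted-theorem} combines the theorem of \cite{PS} with the geometry behind the Schottky--Jung relations \cite{Mum74}.\\

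\paragraph*{\bf Plan of the paper}
In Section \ref{sec:roots} we construct an effective divisor on $C\times C$ from the surface of roots and prove Theorem \ref{main-theorem}.
In Section \ref{sec:unweighted} we prove the two parts of Theorem \ref{unweighted-theorem}.
The counts for hyperelliptic curves are carried out in Appendix \ref{sec:appendix}.

\section{A weighted count via a surface of roots}
\label{sec:roots}

Let $J=\Pic^0(C)$, and let
$$\Theta=\{N\in\Pic^{g-1}(C)\mid h^0(N)>0\}$$
be the theta divisor.
By Riemann's singularity theorem \cite[Chapter VI]{ACGH}, the multiplicity of $\Theta$ at $N$ equals $h^0(N)$.
We write $\theta$ for the corresponding ample numerical class on any component of $\Pic(C)$, and $\equiv$ for numerical equivalence.

Throughout this section we fix an integer $r\geq 2$ and a line bundle $M$ of degree $r(g-1)$.
Let $R$ be the set of its $r^{2g}$ roots of order $r$. We shall bound
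$$\Sigma:=\sum_{L\in R}h^0(L)^2\,.$$
Theorem \ref{main-theorem} concerns the case $(r,M)=(2,K_C)$.

\subsection{The surface of roots}
Consider the difference map and the sum map
$$\delta: C\times C\to J,\quad (x,y)\mapsto\cO_C(x-y)\,,
\qquad
\sigma: C\times C\to \Pic^2(C),\quad (x,y)\mapsto\cO_C(x+y)\,.$$
We define the {\em surface of roots}
$$S=\left\{(x,y,N)\in C\times C\times\Pic^{g-1}(C)\mid N^{\otimes r}\cong M(x-y)\right\},$$
with projections
$$q:S\to C\times C\,,\qquad \nu:S\to\Pic^{g-1}(C)\,.$$
A choice of an element of $R$ identifies $q$ with the base change along $\delta$ of the multiplication map $[r]:J\to J$.
Hence $q$ is \'etale of degree $r^{2g}$.
Since $\delta$ is surjective on fundamental groups, the smooth projective surface $S$ is connected.
Over the diagonal $\Delta\subset C\times C$, the cover splits:
$$q^{-1}(\Delta)=\coprod_{L\in R}\Delta_L\,,\qquad \Delta_L=\{(y,y,L)\mid y\in C\}\,.$$

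\begin{lemma}
\label{lemma-proper}
The image $\nu(S)$ is not contained in $\Theta$. Thus $\nu^*\Theta$ is an effective divisor on $S$.
\end{lemma}
\begin{proof}
The theta group of $\cO(r\Theta)$ acts irreducibly on $H^0(\cO(r\Theta))$ \cite[Chapter 6]{BL}.
Therefore the translates of the divisor $r\Theta$ by $J[r]$ span the linear system $|r\Theta|$.
This system has no base points because $r\geq 2$.
So, given $L\in R$, one of these translates misses $L$.
Equivalently, some element of $R$ lies outside $\Theta$.
As $R\subset\nu(S)$ and $S$ is irreducible, the lemma follows.
\end{proof}

\subsection{Intersection theory on $C\times C$}
Let $F$ be the sum of the classes of a fiber of each of the two projections. Then
$$F^2=2\,,\qquad F\cdot\Delta=2\,,\qquad \Delta^2=2-2g\,.$$
For a real number $b$, we set
$$H_b:=bF-\Delta\,.$$
The pull-backs of the theta class are
\begin{equation}
\label{theta-pullback}
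\delta^*\theta\equiv(g-1)F+\Delta\,,\qquad \sigma^*\theta\equiv H_{g+1}\,.
\end{equation}
Indeed, $\theta$ has degree $g$ on the Abel--Jacobi curve, and the Poincar\'e class on $J\times J$ restricts to $\pm(\Delta-F)$.
The two pull-backs are therefore the two classes $gF\pm(\Delta-F)$, and the signs are fixed by the fact that $\delta$ contracts $\Delta$.
In particular, $H_{g+1}$ is nef.

The intersection numbers needed below are collected in Table \ref{table-intersection}.

\begin{table}[h]
\caption{Intersection numbers on $C\times C$.}
\label{table-intersection}
\renewcommand{\arraystretch}{1.4}
\centering
\begin{tabular}{|c|ccc|}
\hline
 & $\Delta$ & $\delta^*\theta$ & $H_a$\\
\hline
$\delta^*\theta$ & $0$ & $2g(g-1)$ & $2ag$\\
$H_b$ & $2(b+g-1)$ & $2bg$ & $2(a-1)(b-1)-2g$\\
\hline
\end{tabular}
\end{table}

For non-hyperelliptic curves there is a better nef class.
We recall the Enriques--Babbage theorem \cite[Chapter III, \S3]{ACGH}.
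A canonical curve of genus $g\geq 4$ is the intersection of the quadrics containing it, unless it is trigonal or a smooth plane quintic.
In the trigonal case, this intersection is the rational normal surface scroll swept out by the lines spanned by the divisors of a $g^1_3$.

\begin{lemma}
\label{lemma-nef}
If $C$ is not hyperelliptic and $g\geq 4$, then $H_{g-1}$ is nef.
\end{lemma}
\begin{proof}
Suppose that $\Gamma\subset C\times C$ is an irreducible curve with $H_{g-1}\cdot\Gamma<0$.
By Table \ref{table-intersection}, $\Gamma\neq\Delta$.

Let $\omega_1,\dots,\omega_g$ be a basis of $H^0(K_C)$, and let $Q=(Q_{ij})$ be the symmetric matrix of a quadric containing the canonical curve.
The section
$$\sum_{i,j}Q_{ij}\,\omega_i(x)\,\omega_j(y)$$
of $K_C\boxtimes K_C$ is symmetric and vanishes on $\Delta$, so it vanishes there to order at least two.
It gives a section of $(K_C\boxtimes K_C)(-2\Delta)$, a line bundle of class $2H_{g-1}$.
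Hence it vanishes on $\Gamma$.
This means that for all $(x,y)\in\Gamma\setminus\Delta$, the secant line $\overline{xy}$ lies on every such quadric.
Consequently $C$ is a smooth plane quintic or is trigonal.

If $C$ is a plane quintic, then $g-1=5$.
The sections $s(x)s'(y)-s'(x)s(y)$, for $s,s'\in H^0(\cO_C(1))$, vanish on $\Delta$ and have no other common zeros.
One of them gives an effective divisor of class $H_5$ not containing $\Gamma$, a contradiction.

Now let $C$ be trigonal.
The secants $\overline{xy}$ form a one-parameter family of lines on the scroll.
For $g\geq 5$ the only such family is the ruling.
For $g=4$ the scroll is a quadric surface, and each of its rulings cuts out a $g^1_3$.
In both cases there is a map $f:C\to\PP^1$ of degree three such that $\Gamma$ is a component of the reduced divisor
$$T=(f\times f)^*\Delta_{\PP^1}-\Delta\equiv H_3\,.$$
If $f$ is not Galois, then $T$ is irreducible.
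If $f$ is Galois, then $T$ consists of the graphs of the two nontrivial deck transformations.
These are exchanged by the involution $(x,y)\mapsto(y,x)$, which preserves $H_{g-1}$.
So $H_{g-1}\cdot\Gamma$ equals either $H_{g-1}\cdot T$ or half of it.
But $H_{g-1}\cdot T=2g-8\geq 0$ by Table \ref{table-intersection}, again a contradiction.
\end{proof}

\subsection{Vanishing along the diagonals}
The divisor $\Theta$ has multiplicity $h^0(L)$ at $L$, and $\nu$ contracts $\Delta_L$ to that point.
The order of vanishing along $\Delta_L$ is in fact at least the square of this multiplicity (cf.\ \cite{Fay, SW}).

\begin{lemma}
\label{lemma-vanishing}
For each $L\in R$, the multiplicity of $\Delta_L$ in $\nu^*\Theta$ is at least $h^0(L)^2$.
\end{lemma}
\begin{proof}
Put $h=h^0(L)$; we may assume $h>0$.
Choose a basis $\omega_1,\dots,\omega_g$ of $H^0(K_C)$, and let $\C^g\to\Pic^{g-1}(C)$ be the associated universal cover sending $0$ to $L$.
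Let $\vartheta$ be an entire function on $\C^g$ whose divisor is the pull-back of $\Theta$.

Fix $y\in C$ and a local parametrization $t\mapsto x(t)$ of $C$ with $x(0)=y$. Set
$$u(t)=\int_y^{x(t)}(\omega_1,\dots,\omega_g)\in\C^g\,,
\qquad
\vartheta\big(\epsilon\, u(t)\big)=\sum_{k\geq 0}P_k(\epsilon)\,t^k\,,\quad \epsilon\in\C\,.$$
Since $u(0)=0$, each $P_k$ is a polynomial of degree at most $k$.

For an integer $j$ with $|j|<h$, the vector $j\,u(t)$ lies over the line bundle $L(j\,x(t)-j\,y)$, and
$$h^0\big(L(j\,x(t)-j\,y)\big)\geq h-|j|\,.$$
By Riemann's singularity theorem, for every $t$ the function $\epsilon\mapsto\vartheta(\epsilon\,u(t))$ vanishes at $\epsilon=j$ to order at least $h-|j|$.
The same is then true of each $P_k$.
Thus $P_k$ has at least
$$\sum_{|j|<h}(h-|j|)=h^2$$
zeros, counted with multiplicity.
It follows that $P_k=0$ for $k<h^2$.

Finally, $t\mapsto(x(t),y,u(t)/r)$ defines an arc in $S$ transverse to $\Delta_L$ at $(y,y,L)$.
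The equation of $\nu^*\Theta$ restricts on this arc to $\vartheta(u(t)/r)$, which is divisible by $t^{h^2}$.
Since $y$ was arbitrary, the proof is complete.
\end{proof}

\subsection{The residual divisor and its push-forward}
By Lemma \ref{lemma-proper} and Lemma \ref{lemma-vanishing}, the divisor
$$B:=q_*\Big(\nu^*\Theta-\sum_{L\in R}h^0(L)^2\,\Delta_L\Big)$$
on $C\times C$ is effective.

\begin{proposition}
\label{prop-class}
The divisor $B$ is nonzero, and
\begin{equation}
\label{class-B}
B\equiv r^{2g-2}\,\delta^*\theta-\Sigma\,\Delta\,.
\end{equation}
If $b>0$ and $H_b$ is nef, then
\begin{equation}
\label{general-bound}
\Sigma\leq r^{2g-2}\cdot\frac{bg}{b+g-1}\,,
\end{equation}
with equality if and only if $B\cdot H_b=0$.
\end{proposition}
\begin{proof}
Up to translations, we have $[r]\circ\nu=\delta\circ q$.
Since $[r]^*\theta\equiv r^2\theta$, this gives $r^2\nu^*\theta\equiv q^*\delta^*\theta$.
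The degree of $q$ is $r^{2g}$, so
$$q_*\nu^*\theta\equiv r^{2g-2}\,\delta^*\theta\,.$$
Together with $q_*\Delta_L=\Delta$, this proves \eqref{class-B}.
Table \ref{table-intersection} now yields
\begin{eqnarray*}
B\cdot\delta^*\theta&=&2g(g-1)\,r^{2g-2}\,,\\
B\cdot H_b&=&2bg\,r^{2g-2}-2(b+g-1)\,\Sigma\,.
\end{eqnarray*}
The first number is positive, so $B\neq 0$.
The second is nonnegative when $H_b$ is nef, which is \eqref{general-bound}.
\end{proof}

\begin{corollary}
\label{cor-roots}
For every $r\geq 2$ and every line bundle $M$ of degree $r(g-1)$,
$$\sum_{L^{\otimes r}\cong M}h^0(L)^2\leq\frac{g+1}{2}\,r^{2g-2}\,.$$
The inequality is strict if $C$ is not hyperelliptic.
\end{corollary}
\begin{proof}
By \eqref{theta-pullback}, we may take $b=g+1$ in \eqref{general-bound}.
If equality holds, then $B\cdot\sigma^*\theta=0$.
Since $\theta$ is ample and $B$ is effective and nonzero, $\sigma$ contracts a curve.
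Then infinitely many effective divisors of degree two on $C$ are linearly equivalent, so $C$ is hyperelliptic.
\end{proof}

In particular, any translate of the theta divisor of a Jacobian contains at most $\frac{g+1}{2}r^{2g-2}$ points of $J[r]$.
When $r^2>g$, this is smaller than Pareschi's bound $r^{2g}-(r^2-1)^g$ for arbitrary principally polarized abelian varieties \cite{Par}, because the latter is at least $g\,r^{2g-2}-\binom g2r^{2g-4}$.

\subsection{A proof of Theorem \ref{main-theorem}}
Take $r=2$ and $M=K_C$, so that $R=\Th(C)$.
Corollary \ref{cor-roots} gives \eqref{main-inequality} and shows that it is strict for non-hyperelliptic curves.
For hyperelliptic curves, equality holds by Lemma \ref{lemma-hyperelliptic}.
If $C$ is not hyperelliptic and $g\geq 4$, Lemma \ref{lemma-nef} allows us to take $b=g-1$ in \eqref{general-bound}, and we get
\begin{equation}
\label{nonhyperelliptic-bound}
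\sum_{L\in\Th(C)}h^0(L)^2\leq 2^{2g-2}\cdot\frac{(g-1)g}{2g-2}=2^{2g-3}g\,.
\end{equation}
This proves Theorem \ref{main-theorem}. \qed

\section{The unweighted count}
\label{sec:unweighted}

\subsection{Curves of genus at most eight}
Let
$$v(C):=2^{g-1}(2^g+1)-n(C)$$
be the number of {\em vanishing theta-nulls}, that is, of effective even theta characteristics.

\begin{proposition}
\label{prop-thetanulls}
If $C$ is not hyperelliptic and $g\geq 4$, then
\begin{equation}
\label{thetanull-bound}
v(C)\leq 2^{2g-5}g-2^{g-3}(2^g-1)\,.
\end{equation}
\end{proposition}
\begin{proof}
Each odd theta characteristic contributes at least $1$ to the sum in \eqref{nonhyperelliptic-bound}, and each vanishing theta-null at least $4$.
Hence $2^{g-1}(2^g-1)+4v(C)\leq 2^{2g-3}g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unweighted-theorem} (1)]
By Lemma \ref{lemma-hyperelliptic}, a hyperelliptic curve has $n(C)=\binom{2g+1}{g}$.
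We must show that $v(C)$ is strictly smaller for any other curve of the same genus.
All curves of genus two are hyperelliptic.
In genus three, a vanishing theta-null is a $g^1_2$, so $v(C)=0$ for a non-hyperelliptic curve, while the hyperelliptic value is $1$.
For $4\leq g\leq 8$, the claim follows from Proposition \ref{prop-thetanulls} and Table \ref{table-genus}.
\end{proof}

\begin{table}[h]
\caption{Numbers of vanishing theta-nulls.}
\label{table-genus}
\renewcommand{\arraystretch}{1.4}
\centering
\begin{tabular}{|c|ccccc|}
\hline
$g$ & $4$ & $5$ & $6$ & $7$ & $8$\\
\hline
$2^{g-1}(2^g+1)$ & $136$ & $528$ & $2080$ & $8256$ & $32896$\\
$\binom{2g+1}{g}$ & $126$ & $462$ & $1716$ & $6435$ & $24310$\\
\hline
$v(C)$ for hyperelliptic $C$ & $10$ & $66$ & $364$ & $1821$ & $8586$\\
the bound \eqref{thetanull-bound} & $2$ & $36$ & $264$ & $1552$ & $8224$\\
\hline
\end{tabular}
\end{table}

For $g=9$ the last two rows would read $38950$ and $41024$, so this argument stops at genus eight.

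\subsection{A lower bound via Prym varieties}
We use the following result.

\begin{theorem}[\cite{PS}]
\label{theorem-PS}
On a complex principally polarized abelian variety of dimension $p$, any translate of the theta divisor misses at least $3^p$ of the $4^p$ two-torsion points.
\end{theorem}

Let $\eta\in J[2]$ be nontrivial, and let $\pi:\widetilde C\to C$ be the associated \'etale double cover.
Its Prym variety $P$ is principally polarized of dimension $g-1$.
We recall three facts from \cite{Mum74}.
\begin{itemize}
\item The set
$$P^+=\{N\in\Pic^{2g-2}(\widetilde C)\mid \Nm N\cong K_C\,,\ h^0(N)\text{ is even}\}$$
is a translate of $P$.
\item The locus $\Xi=\{N\in P^+\mid h^0(N)>0\}$ is a translate of the theta divisor of $P$.
\item The kernel of $\pi^*$ is $\{\cO_C,\eta\}$, and $P[2]\subset\pi^*(J[2])$.
\end{itemize}

\begin{lemma}
\label{lemma-pairs}
For each nontrivial $\eta\in J[2]$, there are at least $2\cdot 3^{g-1}$ theta characteristics $L$ with
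$$h^0(L)=h^0(L\otimes\eta)=0\,.$$
\end{lemma}
\begin{proof}
For every $L\in\Th(C)$, we have
\begin{equation}
\label{pullback-sections}
\Nm(\pi^*L)\cong K_C\,,\qquad h^0(\pi^*L)=h^0(L)+h^0(L\otimes\eta)\,.
\end{equation}
More than half of the theta characteristics are even, so we can choose $L_0$ such that both $L_0$ and $L_0\otimes\eta$ are even.
Then $\pi^*L_0\in P^+$.
By Theorem \ref{theorem-PS}, at least $3^{g-1}$ points of the coset $\pi^*L_0\otimes P[2]$ lie outside $\Xi$.
By the third fact above, each of them equals $\pi^*L$ for exactly two theta characteristics $L$.
Now apply \eqref{pullback-sections}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unweighted-theorem} (2)]
An ordered pair of distinct ineffective theta characteristics is of the form $(L,L\otimes\eta)$ for a unique nontrivial $\eta\in J[2]$.
Summing Lemma \ref{lemma-pairs} over the $4^g-1$ choices of $\eta$ gives the first inequality in \eqref{prym-inequality}.
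The lemma also gives $n(C)\geq 2\cdot 3^{g-1}$.
Adding these two inequalities, we obtain
$$n(C)^2\geq 2\cdot 3^{g-1}\cdot 4^g=\frac23\cdot 12^g\,,$$
which is the second inequality.
\end{proof}

\appendix
\section{Hyperelliptic curves}
\label{sec:appendix}

\begin{lemma}
\label{lemma-hyperelliptic}
If $C$ is hyperelliptic of genus $g\geq 2$, then
$$n(C)=\binom{2g+1}{g}\,,\qquad \sum_{L\in\Th(C)}h^0(L)^2=2^{2g-3}(g+1)\,.$$
\end{lemma}
\begin{proof}
We use the classical description in \cite{Mum71}.
Let $A$ be the hyperelliptic line bundle and let $w_1,\dots,w_{2g+2}$ be the Weierstrass points.
The theta characteristics are
$$L_I=A^{\otimes(g+1-|I|)/2}\Big(\sum_{i\in I}w_i\Big)\,,
\qquad I\subset\{1,\dots,2g+2\}\,,\quad |I|\equiv g+1 \pmod 2\,.$$
Two subsets give the same line bundle exactly when they are equal or complementary, and
$$h^0(L_I)=\tfrac12\big|\,g+1-|I|\,\big|\,.$$
Thus $n(C)=\frac12\binom{2g+2}{g+1}=\binom{2g+1}{g}$.

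Put $e_i=-1$ for $i\in I$ and $e_i=1$ otherwise.
The vector $e$ runs over the $2^{2g+1}$ sign vectors with $\prod_ie_i=(-1)^{g+1}$, and $h^0(L_I)=\frac14|\sum_ie_i|$.
For $i\neq j$, changing the signs of $e_i$ and of a third coordinate shows that $\sum_e e_ie_j=0$.
Therefore
$$\sum_{L\in\Th(C)}h^0(L)^2
=\frac12\cdot\frac1{16}\sum_e\Big(\sum_ie_i\Big)^2
=\frac{(2g+2)\,2^{2g+1}}{32}
=2^{2g-3}(g+1)\,,$$
as claimed.
\end{proof}

\end{document}
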